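\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Vb}{\mathcal V_{\mathrm b}}
\newcommand{\WW}{\mathcal W}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\delt}{\partial_t}
\newcommand{\deln}{\partial_{\mathbf n}}

\title{Weak solutions of the Cahn--Hilliard system with dynamic\\ boundary conditions: A short Galerkin proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

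\begin{document}
\maketitle

\begin{abstract}
Garcke and Knopf proved that the Cahn--Hilliard system with the dynamic boundary condition of Liu and Wu has a global weak solution on every bounded Lipschitz domain, with or without surface diffusion. We give a short, self-contained proof of their theorem. The approximate solutions solve a finite-dimensional gradient flow on an affine space through the initial datum, in a metric that involves no mass constraints. A single passage to the limit then yields the weak solution. The argument uses no convexity of the potentials, and the boundary need not be connected. Uniqueness is proved in the same notation.
\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} describes how a binary mixture separates into its two phases. If the mixture interacts with the wall of its container, the wall carries an energy of its own, and the Neumann condition for the phase field is replaced by an evolution equation. Liu and Wu \cite{LW} derived a model of this kind in which no mass passes between the bulk and the wall. Let $\Omega\subset\R^d$ be a bounded domain with boundary $\Gamma$ and outer normal $\mathbf n$, and let $T>0$ and $\kappa\ge0$. With the interface thickness normalized to one, their model is
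\begin{subequations}\label{CH}
\begin{align}
&\delt\phi=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi) &&\text{in }\Omega\times]0,T[,\\
&\deln\mu=0 &&\text{on }\Gamma\times]0,T[,\\
&\delt\phi=\Delta_\Gamma\mu_\Gamma,\qquad \mu_\Gamma=-\kappa\Delta_\Gamma\phi+\deln\phi+G'(\phi) &&\text{on }\Gamma\times]0,T[,\\
&\phi(\cdot,0)=\phi_0 &&\text{in }\overline\Omega.
\end{align}
\end{subequations}
The unknowns are the phase field $\phi$ and the chemical potentials $\mu$ and $\mu_\Gamma$. The potentials $F$ and $G$ are typically double wells. Smooth solutions conserve $\int_\Omega\phi\dd x$ and $\int_\Gamma\phi\dd S$ and dissipate the free energy
\begin{equation}\label{energy}
E(\phi)=\int_\Omega\frac12|\nabla\phi|^2+F(\phi)\dd x+\int_\Gamma\frac\kappa2|\nabla_\Gamma\phi|^2+G(\phi)\dd S.
\end{equation}

Several constructions of solutions are known; see also the survey \cite{Wu}.
\begin{itemize}
\item Liu and Wu \cite{LW} solve a viscous system by a contraction argument and then remove the viscosity. For $\kappa=0$ they need a further limit and a condition on the geometry of $\Omega$.
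\item Garcke and Knopf \cite{GK} identify \eqref{CH} as a gradient flow of $E$ and discretize it in time by constrained minimization. Their theorem covers all Lipschitz domains, all $\kappa\ge0$ and all data of finite energy. It is the theorem we reprove.
\item Colli, Fukao and Wu \cite{CFW} treat singular potentials on smooth domains for $\kappa>0$. They remove a time step, a Yosida parameter and a viscosity in turn.
\item Metzger \cite{Me} obtains weak solutions as limits of a fully discrete finite element scheme, on convex polyhedra and for potentials of quartic growth.
\item Knopf and Lam \cite{KL} approximate the trace condition by a Robin condition. Knopf and Stange \cite{KS} use a Faedo--Galerkin scheme for a more general, convective system with Robin couplings, and reach \eqref{CH} with $\kappa>0$ by further limits. They point out the obstacle to applying their scheme to \eqref{CH} directly: the test spaces in the weak formulation do not match.
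\end{itemize}

In this paper we show that a direct Galerkin proof is possible, and short. It rests on three choices.
\begin{enumerate}
\item Only $\phi$ is discretized, so no test spaces have to match. We look for $\phi_n(t)$ in $\phi_0+X_n$, where $X_n$ is a finite-dimensional space of \emph{bounded} functions. The energy is $C^1$ on this affine space, so neither $\phi_0$ nor the potentials have to be approximated.
\item In the two mass balances we replace $\Delta$ and $\Delta_\Gamma$ by the invertible operators $\Delta-\frac1n$ and $\Delta_\Gamma-\frac1n$. Then $\delt\phi_n$ determines both chemical potentials, additive constants included. Mass conservation is recovered in the limit.
\item Both chemical potentials are bounded at once by an inequality of Friedrichs type for the spaces $X_n$.
\end{enumerate}
Compared with \cite{GK}, there is no minimization problem, no Euler--Lagrange equation, no Lagrange multiplier, no interpolation in time and no Aubin--Lions lemma. The cases $\kappa>0$ and $\kappa=0$ are treated together, and convexity is not used. We do not address the singular potentials or the strong solutions considered in some of the papers above.

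The individual tools are not new. From \cite{GK} we take the gradient flow structure, the use of Vitali's theorem, the test function in the H\"older estimate and the uniqueness argument. Galerkin approximation of gradient systems is classical; see, e.g., \cite{Bo,CF}. Eliminating the chemical potentials by resolvents of the two Laplacians also occurs in the time-discrete scheme of \cite{CFW}. Our contribution is to combine these tools into one scheme with one parameter.

Section~2 fixes the assumptions, and Section~3 describes the metric and the energy. Existence is proved in Section~4 and uniqueness in Section~5. The appendix contains Friedrichs' inequality with its proof.

\section{Preliminaries}

\begin{enumerate}
\item[\textbf{(P1)}] We fix $T>0$, $\kappa\ge0$ and a bounded domain $\Omega\subset\R^d$, $d\ge2$, with Lipschitz boundary $\Gamma$, not necessarily connected. We use Poincar\'e's inequality in $\Omega$, the compactness of the embeddings $H^1(\Omega)\hookrightarrow L^2(\Omega)$ and $H^1(\Gamma)\hookrightarrow L^2(\Gamma)$, and the fact that the trace operator on $H^1(\Omega)$ is bounded into $H^{1/2}(\Gamma)$ and compact into $L^2(\Gamma)$. We also use the trace inequality \cite[Thm.~1.6.6]{BS}
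\begin{equation}\label{trace}
\|u\|_{L^2(\Gamma)}^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)},\qquad u\in H^1(\Omega).
\end{equation}

\item[\textbf{(P2)}] The potentials $F,G\in C^1(\R)$ are bounded from below and satisfy
\[
\lim_{|r|\to\infty}\frac{|F'(r)|}{r^2+|F(r)|}=\lim_{|r|\to\infty}\frac{|G'(r)|}{r^2+|G(r)|}=0 .
\]
Adding constants changes neither this condition nor the problem, so we assume $F,G\ge0$.

\item[\textbf{(P3)}] Let $\nu$ be the finite measure on $\overline\Omega$ that equals Lebesgue measure in $\Omega$ and surface measure on $\Gamma$. We set
\[
\HH:=L^2(\nu)=L^2(\Omega)\times L^2(\Gamma),\qquad \WW:=H^1(\Omega)\times H^1(\Gamma),
\]
\[
\VV:=\begin{cases}\{\varphi\in H^1(\Omega):\varphi|_\Gamma\in H^1(\Gamma)\},&\kappa>0,\\ H^1(\Omega),&\kappa=0,\end{cases}
\qquad \Vb:=\VV\cap L^\infty(\nu).
\]
Here $\varphi\in\VV$ is identified with $(\varphi,\varphi|_\Gamma)\in\HH$, whereas the two components of $w=(w_\Omega,w_\Gamma)\in\WW$ are independent. The inner product and norm of $\HH$ are $(\cdot,\cdot)$ and $\|\cdot\|$. On $\WW$ and $\VV$, respectively, we define
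\begin{align*}
a(w,z)&:=\int_\Omega\nabla w_\Omega\cdot\nabla z_\Omega\dd x+\int_\Gamma\nabla_\Gamma w_\Gamma\cdot\nabla_\Gamma z_\Gamma\dd S,
&\|w\|_\WW^2&:=\|w\|^2+a(w,w),\\
b(\varphi,\eta)&:=\int_\Omega\nabla\varphi\cdot\nabla\eta\dd x+\kappa\int_\Gamma\nabla_\Gamma\varphi\cdot\nabla_\Gamma\eta\dd S,
&\|\varphi\|_\VV^2&:=\|\varphi\|^2+b(\varphi,\varphi),
\end{align*}
omitting the last integral if $\kappa=0$. By (P1), $\VV$ and $\WW$ are separable Hilbert spaces, compactly embedded in $\HH$. Both $\Vb$ and $\WW$ contain the polynomials. Hence they are dense in $\HH$, since $C(\overline\Omega)$ is dense in $L^2(\nu)$.

\item[\textbf{(P4)}] Let $U(x,r):=F(r)$ for $x\in\Omega$ and $U(x,r):=G(r)$ for $x\in\Gamma$. We suppress $x$ and set $\Phi(r):=1+r^2+U(r)$. By (P2), for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{growth}
|U'|\le\delta\,\Phi+C_\delta .
\end{equation}
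In particular, $|U'|\le C\Phi$. For $\varphi\in\VV$ we have $E(\varphi)=\frac12b(\varphi,\varphi)+\int U(\varphi)\dd\nu\in[0,\infty]$. If $E(\varphi)<\infty$, then $\Phi(\varphi)$ and $U'(\varphi)$ lie in $L^1(\nu)$, and we define
\[
E'(\varphi)[\eta]:=b(\varphi,\eta)+\int U'(\varphi)\,\eta\dd\nu,\qquad\eta\in\Vb .
\]
\end{enumerate}

\begin{remark}\label{rem:GK}
The hypotheses of \cite{GK} imply (P2). There $F$ is bounded from below and $F=F_1+F_2$ with $F_1,F_2\in C^1(\R)$, where $F_1\ge0$ is convex, $|F_1'|\le\delta F_1+A_\delta$ for every $\delta>0$, and $|F_2'(r)|\le B(1+|r|)$. The same is assumed of $G$. The last bound gives $F_1(r)\le|F(r)|+C(1+r^2)$, so
\[
|F'(r)|\le\delta\big(|F(r)|+C(1+r^2)\big)+A_\delta+B(1+|r|).
\]
Divide by $r^2+|F(r)|$, let $|r|\to\infty$, and then let $\delta\to0$.
\end{remark}

\section{The gradient flow structure}

With $\bmu:=(\mu,\mu_\Gamma)$, a formal integration by parts turns \eqref{CH} into
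\[
(\delt\phi,z)=-a(\bmu,z)\quad\text{for }z\in\WW,\qquad (\bmu,\eta)=E'(\phi)[\eta]\quad\text{for }\eta\in\Vb .
\]
Eliminating $\bmu$ gives the gradient flow of \cite[Sect.~3]{GK}. This requires mass constraints, because $a$ vanishes on constants. We use instead
\[
a_n(w,z):=a(w,z)+\tfrac1n(w,z),\qquad n\in\N,
\]
which is an equivalent inner product on $\WW$ with $a_n(z,z)\le\|z\|_\WW^2$. The Riesz representation theorem gives a bounded linear map $R_n:\HH\to\WW$ with $a_n(R_nu,z)=(u,z)$ for all $z\in\WW$. It is injective because $\WW$ is dense in $\HH$. Therefore
\begin{equation}\label{metric}
\langle u,v\rangle_n:=a_n(R_nu,R_nv)=(R_nu,v)
\end{equation}
is an inner product on $\HH$. This is our metric. We need two properties of the energy.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] Let $\varphi\in\VV$ have finite energy and let $X\subset\Vb$ be a finite-dimensional subspace. Then $E$ is finite and of class $C^1$ on $\varphi+X$, with derivative $E'$.
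\item[\textnormal{(b)}] Let $\varphi_n\to\varphi$ in $\HH$, with $\|\varphi_n\|_\VV$ and $E(\varphi_n)$ bounded. Then $\varphi\in\VV$, $E(\varphi)\le\liminf_nE(\varphi_n)$, and $E'(\varphi_n)[\eta]\to E'(\varphi)[\eta]$ for every $\eta\in\Vb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $|\Phi'|\le C\Phi$ we get $\Phi(r+h)\le e^{C|h|}\Phi(r)$. So, for $\eta$ in a bounded subset of $X$, the functions $U(\varphi+\eta)$ and $U'(\varphi+\eta)$ are dominated by a fixed multiple of $\Phi(\varphi)\in L^1(\nu)$. By dominated convergence we may differentiate under the integral, and the derivative is continuous.

(b) We have $\varphi_n\rightharpoonup\varphi$ in $\VV$ and $\varphi_n\to\varphi$ in measure. Weak lower semicontinuity of $b$ and Fatou's lemma give the inequality. Since $\int\Phi(\varphi_n)\dd\nu\le C$, \eqref{growth} yields
\[
\int_A|U'(\varphi_n)|\dd\nu\le C\delta+C_\delta\,\nu(A)
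\]
for all $\delta>0$ and all measurable sets $A$. Thus the functions $U'(\varphi_n)$ are uniformly integrable. They converge to $U'(\varphi)$ in measure, hence in $L^1(\nu)$ by Vitali's theorem. This proves the last claim.
\end{proof}

\section{Existence of a weak solution}

\subsection{Weak solutions and the existence theorem}

The following is \cite[Def.~4.1]{GK} in our notation.

\begin{definition}\label{def}
Let $\phi_0\in\VV$ have finite energy. We call $(\phi,\mu,\mu_\Gamma)$ a weak solution of \eqref{CH} if $\phi$ and $\bmu=(\mu,\mu_\Gamma)$ have the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] $\phi\in C([0,T];\HH)\cap L^\infty(0,T;\VV)$, $\bmu\in L^2(0,T;\WW)$ and $U'(\phi)\in L^1(0,T;L^1(\nu))$.
\item[\textnormal{(ii)}] For all $z\in L^2(0,T;\WW)\cap H^1(0,T;\HH)$ with $z(T)=0$,
\begin{equation}\label{wf1}
\int_0^T(\phi-\phi_0,\delt z)\dd t=\int_0^Ta(\bmu,z)\dd t .
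\end{equation}
For all $\eta\in L^2(0,T;\VV)$ that are essentially bounded on $\Omega\times]0,T[$ and on $\Gamma\times]0,T[$,
\begin{equation}\label{wf2}
\int_0^T(\bmu,\eta)\dd t=\int_0^T\Big(b(\phi,\eta)+\int U'(\phi)\,\eta\dd\nu\Big)\dd t .
\end{equation}
\item[\textnormal{(iii)}] $E(\phi(t))+\frac12\int_0^ta(\bmu,\bmu)\dd s\le E(\phi_0)$ for all $t\in[0,T]$.
\end{enumerate}
\end{definition}

The choices $z=(\zeta,0)$ and $z=(0,\xi)$ in \eqref{wf1} give the separate bulk and surface equations of \cite{GK}. For $\kappa=0$, the regularity $\phi|_\Gamma\in L^\infty(0,T;H^{1/2}(\Gamma))$ listed there follows from (i) and the trace theorem. By Remark~\ref{rem:GK}, the next theorem therefore contains \cite[Thm.~4.3]{GK}.

\begin{theorem}\label{main}
Assume \textnormal{(P1)} and \textnormal{(P2)}, and let $\phi_0\in\VV$ satisfy $E(\phi_0)<\infty$. Then \eqref{CH} has a weak solution. It satisfies \textnormal{(iii)} with $1$ in place of $\frac12$, and
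\[
\phi\in C^{0,1/4}\big([0,T];L^2(\Omega)\big),\qquad
\phi|_\Gamma\in C^{0,1/2}\big([0,T];H^1(\Gamma)^*\big)\cap C^{0,1/8}\big([0,T];L^2(\Gamma)\big).
\]
If $\kappa>0$, then also $\phi|_\Gamma\in C^{0,1/4}\big([0,T];L^2(\Gamma)\big)$.
\end{theorem}

\subsection{The Galerkin scheme}

For $\ell\in\N$, the set $B_\ell:=\{\eta\in\VV:|\eta|\le\ell\ \ \nu\text{-a.e.}\}$ is separable in the metric of $\VV$. Choose a countable dense subset of each $B_\ell$, list all these functions as $\eta_1,\eta_2,\dots$, and set
\[
X_n:=\operatorname{span}\{\eta_1,\dots,\eta_n\}\subset\Vb .
\]
The union of the $X_n$ is dense in $\HH$, because its closure contains $\Vb=\bigcup_\ell B_\ell$.

\begin{lemma}\label{lem:scheme}
For each $n$ there are $\phi_n\in C^1([0,T];\phi_0+X_n)$ and $\bmu_n\in C([0,T];\WW)$ with $\phi_n(0)=\phi_0$ such that, at every time $t\in[0,T]$,
\begin{align}
(\delt\phi_n,z)&=-a_n(\bmu_n,z)&&\text{for all }z\in\WW,\label{g1}\\
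(\bmu_n,\eta)&=E'(\phi_n)[\eta]&&\text{for all }\eta\in X_n,\label{g2}\\
E(\phi_n(t))+\int_0^ta_n(\bmu_n,\bmu_n)\dd s&=E(\phi_0).\label{g3}
\end{align}
\end{lemma}

\begin{proof}
Consider the gradient flow of $E$ on $\phi_0+X_n$,
\[
\langle\delt\phi_n,\eta\rangle_n=-E'(\phi_n)[\eta]\quad\text{for all }\eta\in X_n,\qquad\phi_n(0)=\phi_0 .
\]
By Lemma~\ref{lem:E}(a), this is an ordinary differential equation with continuous right-hand side, so Peano's theorem gives a maximal solution. Taking $\eta=\delt\phi_n$ shows that
\[
E(\phi_n(t))+\int_0^t\langle\delt\phi_n,\delt\phi_n\rangle_n\dd s=E(\phi_0).
\]
As $E\ge0$, the distance from $\phi_n(t)$ to $\phi_0$ in the metric \eqref{metric} is at most $(tE(\phi_0))^{1/2}$. Hence the solution exists for all $t\ge0$. Set $\bmu_n:=-R_n\delt\phi_n$. Then \eqref{g1} is the definition of $R_n$, and \eqref{g2} and \eqref{g3} follow from \eqref{metric}.
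\end{proof}

\subsection{Uniform bounds and H\"older estimates}

From now on, $C$ denotes constants that do not depend on $n$ or on the times $s,t\in[0,T]$.

\begin{lemma}\label{lem:bounds}
We have
\begin{equation}\label{bounds}
\|\phi_n(t)\|_\VV+\int\Phi(\phi_n(t))\dd\nu+\|\bmu_n\|_{L^2(0,T;\WW)}\le C .
\end{equation}
Moreover, $u:=\phi_n(t)-\phi_n(s)$ satisfies
\begin{equation}\label{hoelder}
\|u\|_{L^2(\Omega)}\le C|t-s|^{1/4},\qquad
\|u|_\Gamma\|_{H^1(\Gamma)^*}\le C|t-s|^{1/2},\qquad
\|u\|_{L^2(\Gamma)}\le C|t-s|^{1/8},
\end{equation}
and $\frac18$ can be replaced by $\frac14$ if $\kappa>0$.
\end{lemma}

\begin{proof}
Integrate \eqref{g1} from $s$ to $t$. The Cauchy--Schwarz inequality and \eqref{g3} give
\begin{equation}\label{dual}
|(u,z)|\le E(\phi_0)^{1/2}\,|t-s|^{1/2}\,\|z\|_\WW\qquad\text{for all }z\in\WW .
\end{equation}
With $s=0$ and $z=(1,0)$, this bounds $\int_\Omega\phi_n(t)\dd x$. Since $E(\phi_n(t))\le E(\phi_0)$, Poincar\'e's inequality and the trace theorem now bound the first two terms in \eqref{bounds}. It follows that
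\begin{equation}\label{Ebound}
\big|E'(\phi_n(t))[\eta]\big|\le C\big(\|\eta\|_\VV+\|\eta\|_{L^\infty(\nu)}\big)\qquad\text{for all }\eta\in\Vb .
\end{equation}
Fix $k$ as in Lemma~\ref{lem:Fr}, and let $P_k$ be the orthogonal projection of $\HH$ onto $X_k$. For $n\ge k$, test \eqref{g2} with an $\HH$-orthonormal basis of $X_k$. By \eqref{Ebound} we obtain $\|P_k\bmu_n(t)\|\le C$, so Lemma~\ref{lem:Fr} gives
\[
\|\bmu_n(t)\|\le C+a(\bmu_n(t),\bmu_n(t))^{1/2}.
\]
Together with \eqref{g3}, this bounds the third term in \eqref{bounds}. The finitely many $n<k$ only affect the constant.

Finally, $\|u\|_\VV\le C$. The first two estimates in \eqref{hoelder} are thus \eqref{dual} with $z=(u,0)$ and with $z=(0,\xi)$, $\xi\in H^1(\Gamma)$. The third follows from the first and \eqref{trace}. If $\kappa>0$, we may take $z=(0,u|_\Gamma)$, which gives the exponent $\frac14$.
\end{proof}

\subsection{Proof of the existence theorem}

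\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:bounds}, the functions $\phi_n:[0,T]\to\HH$ are equicontinuous and take values in a fixed ball of $\VV$, which is relatively compact in $\HH$. The Arzel\`a--Ascoli theorem and weak compactness give a subsequence with
\[
\phi_n\to\phi\quad\text{in }C([0,T];\HH),\qquad\bmu_n\rightharpoonup\bmu\quad\text{in }L^2(0,T;\WW).
\]
The estimates \eqref{hoelder} pass to the limit and give the stated H\"older regularity. Lemma~\ref{lem:E}(b) applies to $\phi_n(t)$ for every $t$. With \eqref{g3}, $a\le a_n$ and weak lower semicontinuity, it yields
\[
E(\phi(t))+\int_0^ta(\bmu,\bmu)\dd s\le E(\phi_0)\qquad\text{for all }t\in[0,T].
\]
The function $\phi$ is bounded in $\VV$ and continuous in $\HH$. Hence it is weakly continuous, and so measurable, with values in $\VV$. Also $\int|U'(\phi(t))|\dd\nu\le C\int\Phi(\phi(t))\dd\nu\le C$. This proves (i) and (iii).

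For $z$ as in \eqref{wf1}, equation \eqref{g1} and an integration by parts in time give
\[
\int_0^T(\phi_n-\phi_0,\delt z)\dd t=\int_0^Ta(\bmu_n,z)+\tfrac1n(\bmu_n,z)\dd t .
\]
Letting $n\to\infty$ proves \eqref{wf1}.

Now fix $j$ and take $\eta=\eta_j$ in \eqref{g2}, for $n\ge j$. The left-hand side converges weakly in $L^2(0,T)$. The right-hand side converges for every $t$ by Lemma~\ref{lem:E}(b), and is bounded by \eqref{Ebound}. Hence, for all $t$ outside one null set,
\begin{equation}\label{pointwise}
(\bmu(t),\eta)=E'(\phi(t))[\eta]
\end{equation}
holds for $\eta=\eta_1,\eta_2,\dots$. Since $U'(\phi(t))\in L^1(\nu)$, dominated convergence shows that both sides are continuous functions of $\eta\in B_\ell$ in the metric of $\VV$. By the choice of the $\eta_j$, \eqref{pointwise} therefore holds on every $B_\ell$, that is, on $\Vb$. A test function as in \eqref{wf2} satisfies $\eta(t)\in\Vb$ for almost every $t$. Inserting it in \eqref{pointwise} and integrating in time proves \eqref{wf2}.
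\end{proof}

\section{Uniqueness of the weak solution}

For completeness, we give the uniqueness argument of \cite[Sect.~5]{GK} in the present notation. The hypothesis below holds if, in Remark~\ref{rem:GK}, the derivatives $F_2'$ and $G_2'$ are Lipschitz continuous, which is the condition used in that argument.

\begin{theorem}
In addition to the hypotheses of Theorem~\ref{main}, suppose that $r\mapsto F'(r)+Lr$ and $r\mapsto G'(r)+Lr$ are nondecreasing for some $L\ge0$. Then the weak solution is unique.
\end{theorem}

\begin{proof}
Let $(\phi,\bmu)$ be the difference of two weak solutions $(\phi^1,\bmu^1)$ and $(\phi^2,\bmu^2)$. Set $M(t):=\int_0^t\bmu\dd s$ and $y:=a(M,M)$. Test \eqref{wf1} with $z(t)=\int_t^Tv\dd s$, where $v\in L^2(0,T;\WW)$ is arbitrary. By Fubini's theorem and continuity in time,
\begin{equation}\label{M}
(\phi(t),w)=-a(M(t),w)\qquad\text{for all }w\in\WW,\ t\in[0,T].
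\end{equation}
In particular, $\int_0^t(\phi,\bmu)\dd s=-\frac12y(t)$.

Truncation preserves $H^1(\Omega)$ and $H^1(\Gamma)$ and commutes with the trace. So we may test \eqref{wf2} with $\chi_{[0,t]}\tau_\ell$, where $\tau_\ell:=\max\{-\ell,\min\{\phi,\ell\}\}$. We have
\[
\big(U'(\phi^1)-U'(\phi^2)\big)\tau_\ell\ge-L\phi^2,\qquad b(\phi,\tau_\ell)\ge\int_{\Omega\cap\{|\phi|<\ell\}}|\nabla\phi|^2\dd x .
\]
Letting $\ell\to\infty$ therefore gives
\[
\tfrac12y(t)+\int_0^t\|\nabla\phi\|_{L^2(\Omega)}^2\dd s\le L\int_0^t\|\phi\|^2\dd s .
\]
With $w=(\phi(t),0)$, \eqref{M} yields $\|\phi\|_{L^2(\Omega)}^2\le y^{1/2}\|\nabla\phi\|_{L^2(\Omega)}$. Using \eqref{trace} and Young's inequality, we find
\[
L\|\phi\|^2\le\tfrac12\|\nabla\phi\|_{L^2(\Omega)}^2+C\|\phi\|_{L^2(\Omega)}^2\le\|\nabla\phi\|_{L^2(\Omega)}^2+Cy .
\]
Thus $y(t)\le C\int_0^ty\dd s$, and $y=0$ by Gronwall's lemma. Now \eqref{M} gives $\phi=0$, and then \eqref{wf2} gives $\bmu=0$, because $\WW$ and $\Vb$ are dense in $\HH$.
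\end{proof}

\appendix
\section{Friedrichs' inequality}

The proof of Lemma~\ref{lem:bounds} used the following form of a classical inequality of Friedrichs.

\begin{lemma}\label{lem:Fr}
Let $X_1\subset X_2\subset\dots$ be finite-dimensional subspaces of $\HH$ with dense union, and let $P_k$ be the orthogonal projection onto $X_k$. Then there is $k\in\N$ such that
\[
\|w\|\le2\|P_kw\|+a(w,w)^{1/2}\qquad\text{for all }w\in\WW .
\]
\end{lemma}

\begin{proof}
The operators $I-P_k$ have norm at most one and tend to zero pointwise on $\HH$. Hence they tend to zero uniformly on the unit ball of $\WW$, which is relatively compact in $\HH$. For large $k$ and all $w\in\WW$ we thus have
\[
\|w\|-\|P_kw\|\le\|w-P_kw\|\le\tfrac12\|w\|_\WW\le\tfrac12\|w\|+\tfrac12a(w,w)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{Bo} S.~Boussandel, Existence and uniqueness of solutions for gradient systems without a compactness embedding condition, \emph{Czechoslovak Math. J.} 69 (2019), 637--651.

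\bibitem{BS} S.~C.~Brenner and L.~R.~Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, New York, 2008.

\bibitem{CH} J.~W.~Cahn and J.~E.~Hilliard, Free energy of a nonuniform system. I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{CF} R.~Chill and E.~Fa\v{s}angov\'a, \emph{Gradient Systems}, Lecture notes of the 13th International Internet Seminar, Matfyzpress, Prague, 2010.

\bibitem{CFW} P.~Colli, T.~Fukao and H.~Wu, On a transmission problem for equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth potentials, \emph{Math. Nachr.} 293 (2020), 2051--2081; arXiv:1907.13278.

\bibitem{GK} H.~Garcke and P.~Knopf, Weak solutions of the Cahn--Hilliard system with dynamic boundary conditions: A gradient flow approach, \emph{SIAM J. Math. Anal.} 52 (2020), 340--369; arXiv:1810.09817.

\bibitem{KL} P.~Knopf and K.~F.~Lam, Convergence of a Robin boundary approximation for a Cahn--Hilliard system with dynamic boundary conditions, \emph{Nonlinearity} 33 (2020), 4191--4235; arXiv:1908.06124.

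\bibitem{KS} P.~Knopf and J.~Stange, Well-posedness of a bulk-surface convective Cahn--Hilliard system with dynamic boundary conditions, \emph{NoDEA Nonlinear Differential Equations Appl.} 31 (2024), Paper No.~82; arXiv:2401.08400.

\bibitem{LW} C.~Liu and H.~Wu, An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: Model derivation and mathematical analysis, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 167--247; arXiv:1710.08318.

\bibitem{Me} S.~Metzger, An efficient and convergent finite element scheme for Cahn--Hilliard equations with dynamic boundary conditions, \emph{SIAM J. Numer. Anal.} 59 (2021), 219--248; arXiv:1908.04910.

\bibitem{Wu} H.~Wu, A review on the Cahn--Hilliard equation: Classical results and recent advances in dynamic boundary conditions, \emph{Electron. Res. Arch.} 30 (2022), 2788--2832; arXiv:2112.13812.

\end{thebibliography}

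\end{document}
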